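\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Dd}{\mathrm{d}}
\newcommand{\Or}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
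\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Char}{char}

\begin{document}

\title[Poincar\'e duality models without simple connectivity]{Differential Poincar\'e duality models without simple connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees in which the existence theorem of Lambrechts \& Stanley survives without simple connectivity. In characteristic zero, every connected CDGA of finite type with Poincar\'e duality of degree $n$ on cohomology has a differential Poincar\'e duality model if and only if $n$ is odd or $n\le 2$. For each even $n\ge4$ we construct a finite-dimensional CDGA with no such model. In contrast, nilpotent closed oriented manifolds have a model in every dimension. We also prove the uniqueness conjecture of Lambrechts \& Stanley over every field for connected algebras with $\Hh^1=0$. For $\Hh^1\neq0$ and every $n\ge3$, we show that two models need not be joined by any zig-zag of CDGAs of finite type.
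\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Intro}

Let $(V,\Dd)$ be a non-negatively graded unital commutative differential graded algebra (\emph{CDGA}) over a field $\K$. An \emph{orientation} of degree $n$ is a linear form $\Or\colon V\to\K$ that is supported on $V^n$, kills $\im\Dd$, and does not kill $\ker\Dd$. It gives a pairing $\la v_1,v_2\ra\coloneqq\Or(v_1v_2)$. If this pairing is perfect, then $V$ is a \emph{differential Poincar\'e duality algebra} (\emph{dPD algebra}); such an algebra is finite-dimensional. If the induced pairing on the cohomology $\Hh(V)$ is perfect, then $V$ is an \emph{oriented Poincar\'e DGA} (\emph{oriented PDGA}). One speaks of a \emph{PDGA} when only the orientation $\Or_*$ of $\Hh(V)$ is specified.

Morphisms of PDGAs are required to preserve $\Or_*$, and two PDGAs are \emph{weakly homotopy equivalent} if a zig-zag of PDGA quasi-isomorphisms joins them. A dPD algebra weakly homotopy equivalent to $V$ is a \emph{dPD model} of $V$. We call $V$ \emph{connected} if $V^0=\K$, \emph{1-connected} if moreover $V^1=0$, and \emph{of finite type} if each $V^i$ is finite-dimensional. Two questions go back to Lambrechts \& Stanley \cite{LS}:
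\begin{enumerate}
\item[(E)] \emph{Existence.} Does a given PDGA have a dPD model?
\item[(U)] \emph{Uniqueness.} Do two weakly homotopy equivalent dPD algebras admit quasi-isomorphisms into a common dPD algebra?
\end{enumerate}
They answered (E) positively when $\Hh(V)$ is 1-connected \cite[Theorem~1.1]{LS}. They answered (U) positively under stronger connectivity assumptions, which they conjectured to be unnecessary \cite[Theorem~7.1]{LS}.

H\'ajek \cite{H1} approached both questions through Hodge decompositions, following \cite{FKLS}. An oriented PDGA is \emph{of Hodge type} if it can be written as $\HH\oplus\im\Dd\oplus C$ with $\ker\Dd=\HH\oplus\im\Dd$ and $C\perp\HH\oplus C$. An \emph{extension of Hodge type} of $V$ is an oriented PDGA $\hat V\supset V$ of Hodge type whose orientation extends that of $V$ and which retracts onto $V$ as a PDGA. If $\hat V$ is of finite type, then its quotient $\QQ(\hat V)$ by the radical of the pairing is a dPD model of $V$. By \cite[Theorem~1.2]{H1}, a connected $V$ of finite type has such an extension if $n$ is odd, or if $n$ is even and a Hodge decomposition already exists in degree $n/2$. This settles (E) for connected PDGAs of finite type and odd degree.

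The even case was taken up in \cite{H2}, where (U) is proven for 1-connected dPD algebras in characteristic zero. Positive characteristic is left open there \cite[Remark~3.2]{H2}. That paper also contains two negative results on \emph{direct maps}. There are weakly homotopy equivalent connected dPD algebras without a common connected target \cite[Example~4.1]{H2}, and if $-1$ is not a square in $\K$, there are PDGAs of even degree without a connected extension of Hodge type of finite type \cite[Example~4.2]{H2}. The algebras of the first example are joined by a zig-zag of finite-dimensional CDGAs, and the second example does not exclude a model reached by a longer zig-zag.

Our main result answers (E) in even degrees. It combines Propositions~\ref{Prop:Existence}, \ref{Prop:TwoModFour}, and~\ref{Prop:ZeroModFour}.

\begin{theorem}[Non-existence]\label{Thm:NoModel}
Let $\Char(\K)=0$. For every even $n\ge4$ there is a finite-dimensional connected oriented PDGA of degree $n$ that cannot be joined to any dPD algebra, connected or not, by a zig-zag of CDGA quasi-isomorphisms. Consequently, all connected PDGAs of finite type and degree $n$ have a dPD model if and only if $n$ is odd or $n\le2$.
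\end{theorem}

The obstruction comes from the twisted differential $\Dd+u_1\gamma_1+u_2\gamma_2$, where $\gamma_1,\gamma_2$ are cocycles of degree one and $u_1,u_2$ are variables. The twisted cohomology in the middle degree carries a Hermitian form over $\K(u_1,u_2)$. In a dPD algebra, the determinant of this form is a constant times a norm $g(u)g(-u)$. This condition is not homotopy invariant by itself, since a zig-zag preserves twisted cohomology only over power series, and every even power series with constant term $1$ is a norm. We show that products of twisted classes with \emph{independent} parameters can force it to be invariant.

The same determinant gives a strong negative answer to (U); see Proposition~\ref{Prop:NoZigZag}.

\begin{theorem}[Non-uniqueness]\label{Thm:NoZigZag}
Let $\Char(\K)=0$ and $n\ge3$, and let $\Sigma$ be the closed oriented surface of genus two. The algebra $\Hh(\Sigma\times S^{n-2};\K)$ has a connected dPD model to which it cannot be joined by any zig-zag of quasi-isomorphisms of CDGAs of finite type. In particular, the two have no common dPD target, connected or not.
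\end{theorem}

Our positive results rest on a construction that attaches to $V$ the dual of a suitable quotient $V/I$. It produces a dPD algebra in one step, without iteration over degrees and without division by $2$. The next three theorems are proven in Propositions~\ref{Prop:Extension}, \ref{Prop:Existence}, and~\ref{Prop:Uniqueness}.

\begin{theorem}[Extension]\label{Thm:Extension}
Let $V$ be a connected oriented PDGA of finite type and degree $n\ge3$ over any field. Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $n$ is odd;
\item $n=2m$ and the product $\Hh^1(V)\otimes\Hh^m(V)\to\Hh^{m+1}(V)$ is injective, as is the case when $\Hh^1(V)=0$ or $\Hh^m(V)=0$;
\item $V$ is a minimal Sullivan algebra.
\end{enumerate}
Then there is an orientation preserving quasi-isomorphism from $V$ to a connected dPD algebra. If $\Char(\K)\neq2$, then $V$ has a connected extension of Hodge type of finite type.
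\end{theorem}

Case (a) is due to H\'ajek \cite[Theorem~1.2]{H1}; we include it because our short proof covers it. Case (c) extends the existence theorem of \cite{LS} from simply connected to nilpotent homotopy types:

\begin{theorem}[Existence]\label{Thm:Existence}
Let $\Char(\K)=0$. Every PDGA with a minimal Sullivan model of finite type has a connected dPD model. In particular, so does every nilpotent connected closed oriented manifold.
\end{theorem}

\begin{theorem}[Uniqueness]\label{Thm:Uniqueness}
Let $V$ and $V'$ be connected dPD algebras over any field that are weakly homotopy equivalent as PDGAs. If $\Hh^1(V)=0$, then there are a connected dPD algebra $V''$ and injective quasi-isomorphisms $V\to V''\leftarrow V'$ that preserve chain-level orientation.
\end{theorem}

Compared with \cite[Theorem~1.1]{H2}, Theorem~\ref{Thm:Uniqueness} allows every characteristic, including~$2$, and it allows $V^1\neq0$.

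We do not decide whether Theorems~\ref{Thm:NoModel} and~\ref{Thm:NoZigZag} hold in positive characteristic. We also do not claim that the algebras in Theorem~\ref{Thm:NoModel} are models of closed manifolds.

\section{Elementary notions}\label{Sec:Notions}

Vectors are assumed to be homogeneous, and $V^{\ge k}\coloneqq\bigoplus_{i\ge k}V^i$. As in \cite{LS}, elements of odd degree in a CDGA are required to square to zero; this is a condition only in characteristic~$2$. Accordingly, $\Lambda U$ is polynomial on the even part of $U$ and exterior on its odd part. A \emph{minimal Sullivan algebra} is a CDGA $(\Lambda U,\Dd)$ with $U=U^{\ge1}$ such that $U$ has a well-ordered basis in which the differential of each element is a linear combination of products of at least two earlier ones. Every orientation of $\Hh(V)$ lifts to an orientation of $V$.

Given a CDGA $B$ and a right dg-module $M$ in positive degrees, the \emph{square-zero extension} $B\ltimes M$ is the CDGA $B\oplus M$ with $M\cdot M=0$. If $M$ is acyclic, then the inclusion of $B$ and the projection to $B$ are quasi-isomorphisms.

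Once $n$ is fixed, the \emph{dual} $X^\vee$ of a cochain complex $X$ consists in degree $i$ of the linear forms on $X^{n-i}$, with $(\Dd\varphi)(x)\coloneqq(-1)^{\deg\varphi+1}\varphi(\Dd x)$. If $I\subset B$ is a dg-ideal, then $(B/I)^\vee$ is a right dg-module over $B$ via $(\varphi a)(b)\coloneqq\varphi(ab)$.

We will use the following facts.

\begin{lemma}[{\cite[Lemmas~3.13 and~3.15]{H1}}]\label{Lem:Known}
Let $V$ be an oriented PDGA.
\begin{enumerate}[label=(\alph*)]
\item If $V$ is a dPD algebra, then every PDGA morphism from $V$ to an oriented PDGA is injective and preserves chain-level orientation.
\item If $V$ is of Hodge type, then $V\to\QQ(V)$ is a quasi-isomorphism. The converse holds if $\Char(\K)\ne2$ and $\QQ(V)$ is of finite type.
\end{enumerate}
\end{lemma}

\section{Pairings and pairs of ideals}\label{Sec:Pairs}

In this section, $B$ is a connected CDGA of finite type, and $\Or\colon B\to\K$ is a linear form supported on $B^n$ with $\Or\circ\Dd=0$. We do not assume any duality on $B$.

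\begin{definition}\label{Def:Admissible}
A pair of dg-ideals $J\subset I$ of $B$ is \emph{admissible} if
\[
\Or(IJ)=0,\qquad B^{\ge n}\subset I\neq B,\qquad \dim I/J<\infty.
\]
\end{definition}

For an admissible pair, the pairing of $B$ descends to $I/J$. Put $N\coloneqq(B/I)^\vee$. This module is finite-dimensional and lives in degrees $1,\dotsc,n$. The formula $\theta(j)(b)\coloneqq\Or(jb)$ defines a morphism of dg-modules $\theta\colon J\to N$. We set
\begin{equation}\label{Eq:Gluing}
\DD=\DD(B,I,J)\coloneqq(B\ltimes N)/\Gamma,\qquad \Gamma\coloneqq\{j-\theta(j)\mid j\in J\},
\end{equation}
and $\Or_\DD(b+\varphi)\coloneqq\Or(b)+\varphi(1)$. For $I=J=0$ and $\Or=0$, this is the known \emph{Poincar\'e dualization} of $B$; see \cite[Section~3]{MSZ} and the references there.

\begin{lemma}\label{Lem:Gluing}
The algebra $\DD$ is a finite-dimensional connected oriented CDGA, and the natural map $\iota\colon B\to\DD$ satisfies $\Or_\DD\circ\iota=\Or$. There are dg-ideals $N\subset N'\subset\DD$ with
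\begin{equation}\label{Eq:Filtration}
N'/N\simeq I/J,\qquad \DD/N'\simeq B/I.
\end{equation}
Moreover, the following holds:
\begin{enumerate}[label=(\alph*)]
\item If the pairing on $\Hh(I/J)$ is perfect, then $\DD$ is an oriented PDGA. If the pairing on $I/J$ is perfect, then $\DD$ is a dPD algebra.
\item The map $\iota$ is a quasi-isomorphism if and only if $\theta\colon J\to N$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta$ is a morphism of dg-modules, $\Gamma$ is stable under $\Dd$ and under multiplication by $B$. We have $NI=0$, so $N\Gamma=0$. Hence $\Gamma$ is a dg-ideal. The form $\Or_\DD$ vanishes on $\Gamma$ and on exact elements. It takes the value $1$ on the augmentation $B/I\to\K$, which is a cocycle in $N^n$. Thus it is an orientation.

As $\Gamma\cap N=0$, the module $N$ embeds in $\DD$. Let $N'$ be the image of $I\oplus N$. Then \eqref{Eq:Filtration} holds, so $\DD$ is connected and finite-dimensional.

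We have $NN'=0$. Hence the chain map $\DD\to\DD^\vee$, $x\mapsto\Or_\DD(x\,\cdot)$, sends the filtration $N\subset N'\subset\DD$ to the filtration $(\DD/N')^\vee\subset(\DD/N)^\vee\subset\DD^\vee$. On the subquotients it induces the identity $N\to(B/I)^\vee$, the map $I/J\to(I/J)^\vee$ given by the pairing, and, up to signs, the evaluation isomorphism $B/I\to N^\vee$. Claim (a) follows from the five lemma.

Finally, $\iota$ maps the exact sequence $0\to J\to B\to B/J\to0$ to the exact sequence $0\to N\to\DD\to B/J\to0$. It induces $\theta$ on the left and the identity on the right. This gives (b).
\end{proof}

\begin{definition}\label{Def:DualityPair}
An admissible pair is a \emph{duality pair} if the pairing on $I/J$ is perfect and the pairings $\Hh^i(J)\times\Hh^{n-i}(B/I)\to\K$ are perfect for all $i$.
\end{definition}

The second condition says that $\theta$ is a quasi-isomorphism.

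\begin{lemma}\label{Lem:DualityPair}
Let $V$ be a connected oriented PDGA of finite type with a duality pair $J\subset I$. Then $V\to\DD(V,I,J)$ is an orientation preserving quasi-isomorphism to a connected dPD algebra. If $\Char(\K)\ne2$, then $V$ has a connected extension of Hodge type of finite type.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{Lem:Gluing}. For the second, let $E$ be the acyclic complex with basis $e,\Dd e$, where $\deg e=0$, and put $\hat V\coloneqq V\ltimes(E\otimes N)$. This CDGA is connected and of finite type, and it retracts onto $V$ by a quasi-isomorphism. The chain map $E\to\K$, $e\mapsto1$, induces a surjection $\hat V\to V\ltimes N\to\DD$. It restricts to $\iota$ on $V$, so it is a quasi-isomorphism. Orient $\hat V$ by pulling back $\Or_\DD$. As the pairing of $\DD$ is perfect, $\QQ(\hat V)=\DD$, and $\hat V$ is of Hodge type by Lemma~\ref{Lem:Known}\,(b).
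\end{proof}

\section{Extension of Hodge type}\label{Sec:Extension}

Throughout this section, $V$ is a connected oriented PDGA of finite type and degree $n\ge3$, and $m\coloneqq\lfloor n/2\rfloor$. We construct duality pairs in two ways: by truncation in the middle degree, and from a closed generator of degree one.

\begin{lemma}\label{Lem:Truncation}
Suppose that $n$ is odd, or that $n$ is even and there is a complement $\HH$ of $\im\Dd$ in $(\ker\Dd)^m$ such that
\begin{equation}\label{Eq:Transverse}
V^1\HH\cap\im\Dd=0,
\end{equation}
where $V^1\HH$ denotes the span of all products. Then $V$ has a duality pair.
\end{lemma}

\begin{proof}
Put $\HH\coloneqq0$ if $n$ is odd. Choose a complement $T\supset V^1\HH$ of $\Dd V^m$ in $V^{m+1}$, and set
\[
J\coloneqq T\oplus V^{\ge m+2},\qquad I\coloneqq\HH\oplus J.
\]
These are dg-ideals because $V$ is connected. We have $IJ\subset V^{\ge n+1}$, and $V^{\ge n}\subset I$ since $n\ge m+2$. So the pair is admissible, and the pairing on $I/J\simeq\HH$ is perfect.

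The inclusions identify $\Hh(J)$ with $\Hh^{>m}(V)$ and $\Hh(I)$ with $\Hh^{\ge n-m}(V)$. Hence the projection identifies $\Hh^{<n-m}(V)$ with $\Hh(V/I)$. The spaces $\Hh^{>m}(V)$ and $\Hh^{<n-m}(V)$ are paired perfectly.
\end{proof}

\begin{remark}
Condition \eqref{Eq:Transverse} is a weakening of the hypothesis $V^1\HH^m\subset C^{m+1}$ of \cite[Proposition~2.1]{H2}. Lemmas~\ref{Lem:DualityPair} and~\ref{Lem:Truncation} thus recover that proposition.
\end{remark}

\begin{lemma}\label{Lem:Generic}
Let $n=2m$, and suppose that the product $\Hh^1(V)\otimes\Hh^m(V)\to\Hh^{m+1}(V)$ is injective. Then there is an acyclic dg-module $M$ of finite type in positive degrees such that $V_1\coloneqq V\ltimes M$, with $\Or$ extended by zero, satisfies the hypothesis of Lemma~\ref{Lem:Truncation}.
\end{lemma}

\begin{proof}
Let $h_i$ be cocycles representing a basis of $\Hh^m(V)$. Let $Y$ have a basis $y_i$ in degree $m-1\ge1$, and put $M\coloneqq(Y\oplus\Dd Y)\otimes V$. Let $\HH\subset V_1^m$ be spanned by the cocycles $h_i'\coloneqq h_i+\Dd y_i$.

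Every element of $V_1^1\HH$ has the form $w=\sum_i(a_i+b_i)h_i'$ with $a_i\in V^1$ and $b_i\in Y$, where $b_i=0$ unless $m=2$. Suppose that $w$ is exact. The component of the equation $\Dd w=0$ in $M$ reads
\[
\sum_i\Dd y_i\otimes\Dd a_i+\sum_i\Dd b_i\otimes h_i=0.
\]
The $h_i$ are linearly independent modulo $\im\Dd$. Hence all $\Dd b_i$ vanish, and then all $\Dd a_i$ vanish. So $b_i=0$ and $\sum_i[a_i][h_i]=[w]=0$. The hypothesis gives $[a_i]=0$, and connectedness gives $a_i=0$. Thus $w=0$.
\end{proof}

The first half of the next proof is an algebraic version of Milnor's duality for infinite cyclic coverings \cite{Milnor}.

\begin{lemma}\label{Lem:Nilpotent}
If $V=\Lambda U$ is a minimal Sullivan algebra with $U^1\ne0$, then $V$ has a duality pair.
\end{lemma}

\begin{proof}
Let $\gamma$ be the first element of degree one in the well-ordered basis of $U$. It is closed by minimality. Let $G$ be the subalgebra generated by the other basis elements, so that $V=G\oplus\gamma G$. For $a\in G$ write
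\[
\Dd a=\delta a+\gamma\,\Delta a,\qquad \delta a,\ \Delta a\in G.
\]
Then $(G,\delta)\simeq V/\gamma V$, and $\Delta$ is a derivation of degree zero that commutes with $\delta$. It maps each generator into the subalgebra generated by earlier ones. By induction along the basis, $\Delta$ is locally nilpotent, so it is nilpotent on each of the finite-dimensional spaces $G^j$.

The exact sequence $0\to\gamma G\to V\to G\to0$ has connecting map $\Delta_*\colon\Hh(G)\to\Hh(G)$. This gives an exact sequence
\[
0\to\coker\Delta_*\xrightarrow{\ \gamma\cdot\ }\Hh(V)\to\ker\Delta_*\to0.
\]
For $j\ge n$ we have $\Hh^{j+1}(V)=0$. So $\Delta_*$ is both surjective and nilpotent on $\Hh^j(G)$, and $\Hh^j(G)=0$. In particular, $\Hh(G)$ is finite-dimensional, and $\ker\Delta_*$ and $\coker\Delta_*$ have the same dimension. The image $L\subset\Hh(V)$ of $\coker\Delta_*$ is therefore isotropic and of half the dimension, so $L=L^\perp$.

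Consider the pairing $b([a],[a'])\coloneqq\Or(\gamma aa')$ on $\Hh(G)$. For $\delta$-cocycles $a,a'$ we have
\[
b([\Delta a],[a'])+b([a],[\Delta a'])=\Or(\Dd(aa'))=0,
\]
so the radical of $b$ is $\Delta_*$-invariant. If it were nonzero, it would contain a nonzero element of $\ker\Delta_*$. A lift of this element to $\Hh(V)$ would lie in $L^\perp=L$, and would thus map to zero in $\Hh(G)$. This contradiction shows that $b$ is perfect.

In particular, $\Or(\gamma\,\cdot)$ does not vanish on $(\ker\delta)^{n-1}$. So this space has a complement $C\subset G^{n-1}$ with $\Or(\gamma C)=0$. The subspace $C\oplus G^{\ge n}$ is an acyclic dg-ideal of $G$. Let
\[
I=J\coloneqq\gamma G\oplus C\oplus G^{\ge n}
\]
be its preimage in $V$. Since $n\ge3$, the part of $I\cdot I$ in degree $n$ is $\gamma C$, so the pair is admissible. The maps $\gamma G\to J$ and $G\to V/I$ are quasi-isomorphisms, and they identify the pairing of $\Hh(J)$ and $\Hh(V/I)$ with $b$.
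\end{proof}

\begin{proposition}\label{Prop:Extension}
In each of the cases (a)--(c) of Theorem~\ref{Thm:Extension}, there is an orientation preserving quasi-isomorphism from $V$ to a connected dPD algebra. If $\Char(\K)\ne2$, then $V$ has a connected extension of Hodge type of finite type.
\end{proposition}

\begin{proof}
In case (a), combine Lemmas~\ref{Lem:Truncation} and~\ref{Lem:DualityPair}. In case (b), apply them to the algebra $V_1$ of Lemma~\ref{Lem:Generic}, and compose with the inclusion $V\to V_1$ and the retraction $V_1\to V$. In case (c), either $V^1=0$, and we are in case (a) or (b), or Lemmas~\ref{Lem:Nilpotent} and~\ref{Lem:DualityPair} apply.
\end{proof}

\section{Differential Poincar\'e duality models}\label{Sec:Models}

We first treat small degrees. The following lemma is well known in substance; the normalization in its proof is the one used to construct symplectic expansions of surface groups, cf.~\cite{Massuyeau}.

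\begin{lemma}\label{Lem:Surface}
Let $\Char(\K)=0$. Every connected PDGA $V$ of degree $n\le2$ is weakly homotopy equivalent to $\Hh(V)$.
\end{lemma}

\begin{proof}
For $n\le1$, a choice of representatives gives a quasi-isomorphism $\Hh(V)\to V$. Let $n=2$, and put $H\coloneqq\Hh^1(V)\oplus\Hh^2(V)$. By homotopy transfer \cite[Section~10.3]{LV}, $H$ has a minimal $C_\infty$-structure that extends its product, together with an $\infty$-quasi-isomorphism to $V^{\ge1}$. For degree reasons, the only operations are maps $\Hh^1(V)^{\otimes k}\to\Hh^2(V)\simeq\K$. Dually, they form a single element $\omega=\omega_2+\omega_3+\dotsb$ of the completed free Lie algebra on $\Hh^1(V)^*$. An automorphism of this Lie algebra whose linear part is the identity gives an $\infty$-isomorphism between the structures defined by $\omega$ and by its image.

By Poincar\'e duality, $\omega_2=\sum_i[a_i,b_i]$ in a suitable basis $a_i,b_i$. Suppose that $\omega=\omega_2+\omega_k+\dotsb$ with $k\ge3$. Write $\omega_k=\sum_i([p_i,b_i]+[a_i,q_i])$ with $p_i,q_i$ of length $k-1$. The substitution $a_i\mapsto a_i-p_i$, $b_i\mapsto b_i-q_i$ removes $\omega_k$ and changes only terms of greater length otherwise. These substitutions converge, so we may assume that $\omega=\omega_2$.

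We obtain an $\infty$-quasi-isomorphism from the strict algebra $H$ to $V^{\ge1}$ that induces the identity on cohomology. By \cite[Sections~11.3 and~11.4]{LV}, it yields strict quasi-isomorphisms $H\leftarrow\Omega\mathrm{B}H\to V^{\ge1}$, where the cobar-bar construction $\Omega\mathrm{B}H$ lives in positive degrees. It remains to adjoin units.
\end{proof}

\begin{proposition}\label{Prop:Existence}
Let $V$ be a PDGA of degree $n$ with $\Hh^0(V)=\K$. Then $V$ has a connected dPD model in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $V$ is of finite type and $n$ is odd;
\item $\Char(\K)=0$ and $n\le2$;
\item $\Char(\K)=0$ and $V$ has a minimal Sullivan model of finite type.
\end{enumerate}
\end{proposition}

\begin{proof}
If $T$ is a complement of $\Dd V^0$ in $V^1$, then $\K\oplus T\oplus V^{\ge2}$ is a quasi-isomorphic subalgebra of $V$. So we may assume that $V$ is connected. For $n\le1$ there is a quasi-isomorphism $\Hh(V)\to V$ over any field, and for $n=2$ we use Lemma~\ref{Lem:Surface}. For $n\ge3$, choose a chain-level orientation and apply Proposition~\ref{Prop:Extension}, to $V$ in case (a) and to its minimal Sullivan model in case (c).
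\end{proof}

A nilpotent space with finite Betti numbers has a minimal Sullivan model of finite type \cite{Sullivan}, so Theorem~\ref{Thm:Existence} follows.

For uniqueness we follow the strategy of \cite[Theorem~7.1]{LS}: we map both algebras to a common CDGA of finite type, and then map this CDGA to a dPD algebra. The next two lemmas carry out the first step in any characteristic. They use no lifting property of Sullivan algebras, but they pass through $\Z$-graded CDGAs.

\begin{lemma}\label{Lem:Cospan}
Suppose that CDGAs $V$ and $V'$ are joined by a zig-zag of quasi-isomorphisms. Then there are a $\Z$-graded CDGA $E$ and quasi-isomorphisms $V\to E\leftarrow V'$ that induce the same isomorphism $\Hh(V)\simeq\Hh(V')$ as the zig-zag.
\end{lemma}

\begin{proof}
By induction on the length, it suffices to treat a zig-zag $V\leftarrow A\to V'$ of $\Z$-graded CDGAs. Put $C_0\coloneqq A\otimes A$, and map it to $A$ by multiplication. Suppose that $C_k\to A$ has been constructed. For each cocycle $c\in C_k$ whose image is exact, say equal to $\Dd y$, adjoin a free generator $\zeta$ with $\Dd\zeta=c$ and send it to $y$. This defines $C_{k+1}\to A$. For $C\coloneqq\bigcup_kC_k$, the map $C\to A$ is a quasi-isomorphism. Both inclusions $A\to C_0\subset C$ are right inverse to it, so they induce the same isomorphism on cohomology.

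The map $C_0\to V\otimes V'$ is a quasi-isomorphism. The filtration of $C_{k+1}$ by word length in the new generators has subquotients that are direct sums of shifted copies of $C_k$. By induction, $C_k\to(V\otimes V')\otimes_{C_0}C_k$ is a quasi-isomorphism for each $k$. Hence so is $C\to E\coloneqq(V\otimes V')\otimes_{C_0}C$. The composites $A\to V\to E$ and $A\to V'\to E$ therefore induce the same isomorphism on cohomology, which proves the claim.
\end{proof}

\begin{lemma}\label{Lem:FiniteCospan}
If $V$ and $V'$ in Lemma~\ref{Lem:Cospan} are connected and of finite type and $\Hh^1(V)=0$, then $E$ can be chosen non-negatively graded, connected, and of finite type.
\end{lemma}

\begin{proof}
The map $B_1\coloneqq V\otimes V'\to E$ is surjective on cohomology and bijective on cohomology in degrees $\le1$. Suppose that $B_k\supset B_1$ is connected and of finite type, and that it maps to $E$ bijectively on cohomology in degrees $\le k$. Choose cocycles $c_i$ representing a basis of the kernel of $\Hh^{k+1}(B_k)\to\Hh^{k+1}(E)$. Let $Z$ have a basis $\zeta_i$ in degree $k$, put $B_{k+1}\coloneqq B_k\otimes\Lambda Z$ with $\Dd\zeta_i=c_i$, and extend the map to $E$.

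The complex $Q\coloneqq B_{k+1}/B_k$ starts with $Q^k=Z$. The space $Q^{k+1}$ is $Z\otimes B_k^1$, with the additional summand $\Lambda^2Z$ if $k=1$. The differential is injective on $Z\otimes B_k^1$, because $B_k$ is connected and $\Hh^1(B_k)=0$. It maps this space into $Z\otimes\Dd B_k^1$. If $k=1$, it maps $\Lambda^2Z$ injectively into $Z\otimes\Span_\K\{c_i\}$, which meets $Z\otimes\Dd B_k^1$ trivially. Hence $\Hh^k(Q)=Z$ and $\Hh^{k+1}(Q)=0$.

By the long exact sequence, $B_{k+1}\to E$ is bijective on cohomology in degrees $\le k+1$. The union of the $B_k$ is connected and of finite type, contains $V$ and $V'$, and maps quasi-isomorphically to $E$. We replace $E$ by this union.
\end{proof}

\begin{proposition}\label{Prop:Uniqueness}
Over any field, two weakly homotopy equivalent connected dPD algebras $V,V'$ with $\Hh^1(V)=0$ admit injective orientation preserving quasi-isomorphisms into a common connected dPD algebra.
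\end{proposition}

\begin{proof}
A connected dPD algebra of degree $n\le2$ has zero differential, so in this case $V\simeq V'$ as oriented algebras. Let $n\ge3$, and take $V\to E\leftarrow V'$ from Lemma~\ref{Lem:FiniteCospan}. The two maps induce the same orientation on $\Hh(E)$, which we lift to $E$. Since $\Hh^1(E)=0$, Proposition~\ref{Prop:Extension} gives a PDGA quasi-isomorphism from $E$ to a connected dPD algebra $V''$. The composites $V\to V''\leftarrow V'$ have the required properties by Lemma~\ref{Lem:Known}\,(a).
\end{proof}

If $V$ and $V'$ are only joined by a zig-zag of CDGA quasi-isomorphisms, as in \cite{LS}, the proposition applies after rescaling the orientation of $V$.

\section{Twisted cohomology}\label{Sec:Twisted}

\begin{assumption}
From now on, $\Char(\K)=0$.
\end{assumption}

The complexes considered here are familiar from the study of resonance varieties. See \cite{DP} for their formal homotopy invariance and \cite[Section~7]{PS} for their duality in a dPD algebra.

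A \emph{marking} of a CDGA $A$ is a pair of cocycles $\gamma_1,\gamma_2\in A^1$. The letters $t=(t_1,t_2)$, $s$, $u$, $t^{(r)}$ denote pairs of independent variables. Let $\F$ be the field of rational functions in the finitely many variables in use, let $R$ be the ring of formal power series in them, and let $\hat\F\supset\F$ be the fraction field of $R$. A bar denotes the involution that changes the signs of all variables. For a pair $\tau=(\tau_1,\tau_2)$ of linear forms in the variables, put
\[
\Dd_\tau\coloneqq\Dd+\tau_1\gamma_1+\tau_2\gamma_2,\qquad \Hh_\tau(A)\coloneqq\Hh(A\otimes\F,\Dd_\tau).
\]
Adding variables only extends scalars, and for $\tau=0$ we get $\Hh(A)\otimes\F$. The identity
\[
\Dd_{\tau+\sigma}(ab)=(\Dd_\tau a)b+(-1)^{\deg a}a\,\Dd_\sigma b
\]
gives products $\Hh_\tau(A)\otimes\Hh_\sigma(A)\to\Hh_{\tau+\sigma}(A)$. If a class $x(t)\in\Hh_t(A)$ is defined over $\K(t)$ and $\tau_1,\tau_2$ are linearly independent, then substitution gives a class $x(\tau)\in\Hh_\tau(A)$, and $\overline{x(\tau)}=x(-\tau)$.

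\begin{lemma}\label{Lem:Invariance}
Let $A$ and $W$ be CDGAs of finite type that are joined by a zig-zag of quasi-isomorphisms, and let $A$ be marked. Then there are a marking of $W$ and $\hat\F$-linear isomorphisms
\[
\Phi_\tau\colon\Hh_\tau(A)\otimes_\F\hat\F\to\Hh_\tau(W)\otimes_\F\hat\F
\]
that are compatible with products and with injective linear substitutions of the variables, and such that $\Phi_0$ is the isomorphism induced by the zig-zag. If all members of the zig-zag are of finite type, then the $\Phi_\tau$ can be chosen to be defined over~$\F$.
\end{lemma}

\begin{proof}
For any marked CDGA $X$, let $X_R$ be the graded algebra of power series with coefficients in $X$, formed degreewise. We use two kinds of isomorphisms between the spaces $\Hh(X_R,\Dd_\tau)$.

First, a quasi-isomorphism that preserves markings induces such an isomorphism. Indeed, its cone is complete for the filtration by order of vanishing, and the associated graded complex is acyclic.

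Second, if each $\gamma_a$ is replaced by $\gamma_a+\Dd f_a$ with $f_a\in X^0$, then multiplication by $\exp(-\tau_1f_1-\tau_2f_2)$ is an isomorphism from the old complex to the new one.

Both kinds are compatible with products and substitutions, and the second is the identity for $\tau=0$. We transport the marking along the zig-zag, pushing it forward or lifting it up to exact terms. Composing the isomorphisms and tensoring with $\hat\F$ gives $\Phi_\tau$, because $X_R=X\otimes R$ for $X=A$ and $X=W$.

Suppose that all members are of finite type. Isomorphisms of the first kind are then defined over $\F$. For the second kind, write $f_a=f_a'+f_a''$ in the finite-dimensional algebra $X^0$, where $f_a''$ is nilpotent and $q(f_a')=0$ for a separable polynomial $q$. Then $q'(f_a')$ is invertible and $q'(f_a')\,\Dd f_a'=0$, so $\Dd f_a=\Dd f_a''$. After replacing $f_a$ by $f_a''$, the exponential is a polynomial.
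\end{proof}

Let $p\in\K[u_1,u_2]$ be an irreducible polynomial with $\bar p=p$, and let $v_p$ be the valuation of $\F$ along $p(u)$. Then
\begin{equation}\label{Eq:Norm}
v_p(g\bar g)=2v_p(g)\qquad\text{for all }g\in\F\setminus\{0\}.
\end{equation}
A change of basis multiplies the Gram determinant of a sesquilinear form by some $g\bar g$. For a nondegenerate form over $\F$, the parity of the valuation of its Gram determinant is therefore well defined.

If $A$ is a marked PDGA of degree $2m$, then $\Hh_u^m(A)$ carries the $(-1)^m$-Hermitian form $(a,b)\mapsto\Or_*(a\bar b)$, which we call the \emph{middle form}. The following constraint on it is analogous to the Fox--Milnor condition for slice knots.

\begin{lemma}\label{Lem:Parity}
If $W$ is a marked dPD algebra of degree $2m$, then its middle form is nondegenerate, and the valuation $v_p$ of its Gram determinant is even.
\end{lemma}

\begin{proof}
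The form $\Or(a\bar b)$ on $W^m\otimes\F$ has a nonzero constant Gram determinant in a basis of $W^m$. For $a$ of degree $m$ and $c$ of degree $m-1$ we have $\Or(a\,\overline{\Dd_uc})=\pm\Or((\Dd_ua)\bar c)$. Since the pairing of $W$ is perfect, $\ker\Dd_u=(\im\Dd_u)^\perp$ in degree $m$. Write $W^m\otimes\F=\im\Dd_u\oplus H\oplus T$ with $\ker\Dd_u=\im\Dd_u\oplus H$. In an adapted basis, the Gram matrix is
\[
\begin{pmatrix}0&0&P\\0&G&*\\ \pm\bar P^{\mathsf T}&*&*\end{pmatrix},
\]
where $P$ is square and $G$ is a Gram matrix of the middle form. Its determinant is $\pm\det P\cdot\overline{\det P}\cdot\det G$. The claim follows from \eqref{Eq:Norm}.
\end{proof}

To compare $A$ and $W$ over $\F$, we need twisted classes that are determined up to a scalar by the product.

\begin{definition}
A basis $x_1(t),\dotsc,x_l(t)$ of $\Hh^1_t(A)$ over $\K(t)$ is \emph{separated} if there are linear forms $\lambda_i\colon\Hh^2(A)\to\K$ such that
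\[
\lambda_i\bigl(x_j(t)\,x_k(-t)\bigr)\ne0\quad\Longleftrightarrow\quad i=j=k.
\]
\end{definition}

\begin{lemma}\label{Lem:Lines}
In the situation of Lemma~\ref{Lem:Invariance}, let $x_1(t),\dotsc,x_l(t)$ be a separated basis of $\Hh^1_t(A)$. Then there are nonzero $f_i$ in the fraction field of $\K[[t]]$ such that
\[
\xi_i(t)\coloneqq f_i(t)\,\Phi_t(x_i(t))\in\Hh^1_t(W)\qquad\text{and}\qquad\nu_i(t)\coloneqq f_i(t)f_i(-t)
\]
are defined over $\K(t)$.
\end{lemma}

\begin{proof}
Transport $\lambda_i$ to $\Hh^2(W)$ by $\Phi_0$, and consider the sesquilinear form $\lambda_i(a\bar b)$ on $\Hh^1_t(W)$. It is defined over $\K(t)$, and so is its left radical. After extension of scalars, this radical is spanned by the $\Phi_t(x_j(t))$ with $j\ne i$. Intersecting the radicals for all indices other than $i$, we see that the line through $\Phi_t(x_i(t))$ is defined over $\K(t)$. Let $\xi_i(t)$ be a generator defined over $\K(t)$. Then
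\[
\nu_i(t)=\frac{\lambda_i(\xi_i(t)\xi_i(-t))}{\lambda_i(x_i(t)x_i(-t))}\in\K(t).\qedhere
\]
\end{proof}

\section{Counterexamples}\label{Sec:Counter}

All our examples contain cocycles $x$ for which $\gamma_ax=\Dd x'$ and $x'$ pairs nontrivially. Relations of this kind also drive \cite[Example~4.2]{H2}, where they obstruct a direct extension.

\begin{example}[A model of the surface of genus two]\label{Ex:Surface}
Let $F$ be the connected CDGA concentrated in degrees $\le2$ with
\[
F^1=\Span_\K\{\gamma_1,\gamma_2,x_1,x_2,x_1',x_2'\},\qquad F^2=\Span_\K\{w,b_1,b_2\}.
\]
The differential is given by $\Dd x_a'=b_a$ and vanishes on the other basis elements. Up to skew-symmetry, the nonzero products of basis elements of $F^1$ are
\[
\gamma_1\gamma_2=x_1x_2=x_1x_1'=x_2x_2'=w,\qquad\gamma_1x_1=b_1,\qquad\gamma_2x_2=b_2.
\]
Associativity and the Leibniz rule hold for degree reasons. Put $\Or_F(w)=1$ and $\Or_F(b_a)=0$. Then $F$ is an oriented PDGA of degree $2$ with $\Hh(F)\simeq\Hh(\Sigma;\K)$.

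Mark $F$ by $\gamma_1,\gamma_2$. The map $\Dd_u$ is injective in degree $0$ and surjective onto degree~$2$. Its kernel in degree $1$ is spanned by $\Dd_u1$ and the two elements
\[
x_a(u)\coloneqq x_a-u_ax_a'.
\]
So $\Hh_u(F)$ is concentrated in degree $1$ and has the basis $x_1(u),x_2(u)$. We have
\begin{equation}\label{Eq:Products}
x_a(\tau)x_a(\sigma)=(\tau_a-\sigma_a)\,x_ax_a',\qquad x_1(\tau)x_2(\sigma)=w.
\end{equation}
The middle form thus has the Gram matrix
\begin{equation}\label{Eq:GramF}
\begin{pmatrix}2u_1&1\\-1&2u_2\end{pmatrix},\qquad\text{with determinant}\quad p_1(u)\coloneqq1+4u_1u_2.
\end{equation}
The polynomial $p_1$ is irreducible, and $\bar p_1=p_1$.
\end{example}

\begin{proposition}\label{Prop:NoZigZag}
For every $n\ge3$, the dPD algebra $V'\coloneqq\Hh(\Sigma\times S^{n-2};\K)$ has a connected dPD model $V$ that is not joined to $V'$ by any zig-zag of quasi-isomorphisms of CDGAs of finite type.
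\end{proposition}

\begin{proof}
Put $B\coloneqq F\otimes\K[z]/(z^2)$ with $\deg z=n-2$, oriented by $\Or(za)\coloneqq\Or_F(a)$. By Lemma~\ref{Lem:Surface}, $B$ is weakly homotopy equivalent to $\Hh(B)\simeq V'$. Since $F$ is a PDGA concentrated in degrees less than $n$, the ideals $I=J\coloneqq zF$ form a duality pair. Lemma~\ref{Lem:DualityPair} gives a PDGA quasi-isomorphism $B\to V$ to a connected dPD algebra.

Suppose that a zig-zag of finite type joins $V$, and hence $B$, to $V'$. We have $\Hh^1_u(B)=\Hh^1_u(F)$, and the form $\Or_*(za\bar b)$ on this space has the Gram matrix \eqref{Eq:GramF}. By the last assertion of Lemma~\ref{Lem:Invariance}, there are a marking of $V'$ and an element $z'\in V'$ such that the form $\Or'(z'a\bar b)$ on $\Hh^1_u(V')$ is nondegenerate and its Gram determinant has odd valuation along $p_1$.

However, $V'$ has zero differential, so the matrix of $\Dd_u$ on $V'$ consists of linear forms in $u$. Hence $\Hh^1_u(V')$ has a basis of cocycles that are homogeneous polynomials in $u$. In this basis, the Gram determinant is a nonzero homogeneous polynomial. All its factors are homogeneous, so it is not divisible by $p_1$. This is a contradiction.
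\end{proof}

The algebra $F$ itself has a dPD model, although its middle form violates the conclusion of Lemma~\ref{Lem:Parity}. To obstruct all models, we add products that control the factors $f_i$ of Lemma~\ref{Lem:Lines}.

In both of the following proofs, we compute the twisted cohomology of an algebra $\DD(B,I,J)$ from the filtration \eqref{Eq:Filtration}, which is preserved by $\Dd_u$. Note that $\Hh^j_u(N)$ is dual to $\Hh^{n-j}_{-u}(B/I)$. If a dPD algebra $W$ is joined by a zig-zag to a connected PDGA $A$ of degree $n$, then $W$ has degree $n$, and we rescale its orientation so that $\Phi_0$ preserves $\Or_*$.

\begin{proposition}\label{Prop:TwoModFour}
Let $n=2m$ with $m\ge3$ odd. There is a finite-dimensional connected oriented PDGA $A$ of degree $n$ that is not joined to any dPD algebra by a zig-zag of CDGA quasi-isomorphisms.
\end{proposition}

\begin{proof}
\emph{Construction.} Let $F'$ be obtained from $F$ by adding two basis elements $e_1,e_2$ in degree $2$ and changing the products $x_ax_a'$ to $w+e_a$. Thus $F'/(e_1,e_2)=F$, and \eqref{Eq:Products} still holds in $F'$. Let $z$ have the even degree $m-1$, and put
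\[
B\coloneqq\bigl(F'\otimes\K[z]\bigr)/(z^3,ze_1,ze_2)=F'\oplus zF\oplus z^2F,\qquad\Or(z^2a)\coloneqq\Or_F(a).
\]
The ideals $I\coloneqq zF\oplus z^2F$ and $J\coloneqq z^2F$ form an admissible pair. We have $B/I=F'$, and $I/J\simeq zF$ has a perfect pairing on cohomology. By Lemma~\ref{Lem:Gluing}, $A\coloneqq\DD(B,I,J)$ is a finite-dimensional connected oriented PDGA. We mark it by $\gamma_1,\gamma_2$.

\emph{Twisted cohomology.} The space $\Hh_u(F')$ has the basis $x_1(u),x_2(u)$ in degree $1$ and the basis $e_1,e_2$ in degree $2$. So $\Hh_u(N)$ lives in degrees $n-2$ and $n-1$, which exceed $m$. The space $\Hh_u(I/J)$ is two-dimensional and lives in degree $m$. Hence $\Hh^1_u(A)$ and $\Hh^m_u(A)$ have dimension at most two.

The classes $x_a(u)$ are independent in the quotient $F'$ of $A$, so they form a basis of $\Hh^1_u(A)$. This basis is separated: by \eqref{Eq:Products}, we can take for $\lambda_a$ the map $\Hh^2(A)\to\Hh^2(F')$ followed by the coefficient of $e_a$. The classes $zx_a(u)$ have the Gram matrix \eqref{Eq:GramF}, so they form a basis of $\Hh^m_u(A)$.

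\emph{Obstruction.} Suppose that $A$ is joined to a dPD algebra $W$, and let $\xi_a$, $f_a$, $\nu_a$ be given by Lemma~\ref{Lem:Lines}. By \eqref{Eq:Products}, we have in $\Hh^2_{t+s}(A)$ the relation
\[
(t_a+s_a)\,x_a(t)\,x_a(s)=(t_a-s_a)\,x_a(t+s)\,x_a.
\]
Both sides are nonzero, because they map to nonzero multiples of $e_a$ in $\Hh^2_{t+s}(F')$. Applying $\Phi_{t+s}$ gives
\[
(t_a+s_a)\,\xi_a(t)\,\xi_a(s)=g_a\,(t_a-s_a)\,\xi_a(t+s)\,\Phi_0(x_a),\qquad g_a\coloneqq\frac{f_a(t)f_a(s)}{f_a(t+s)}.
\]
The classes $\xi_a(t)\xi_a(s)$ and $\xi_a(t+s)\Phi_0(x_a)$ are nonzero and defined over $\K(t,s)$. Therefore $g_a\in\K(t,s)$, and
\[
g_a\bar g_a=\frac{\nu_a(t)\,\nu_a(s)}{\nu_a(t+s)}.
\]
The rational functions $\nu_a(s)$ and $\nu_a(t+s)$ have valuation zero along $p_1(t)$. By \eqref{Eq:Norm}, the valuation of $\nu_a$ along $p_1$ is even.

The classes $\Phi_0(z)\xi_a(u)=f_a(u)\Phi_u(zx_a(u))$ form a basis of $\Hh^m_u(W)$ over $\K(u)$. Their Gram determinant is $\nu_1(u)\nu_2(u)p_1(u)$, which has odd valuation along $p_1$. This contradicts Lemma~\ref{Lem:Parity}.
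\end{proof}

For even $m$ we use a different mechanism: the twisted cohomology in the middle degree will be spanned by products with independent parameters.

\begin{example}[A PDGA of degree four]\label{Ex:Four}
Put $a(1)=a(2)=1$ and $a(3)=a(4)=2$. Let $U$ have the basis $x_i,x_i'$ ($i=1,\dotsc,4$) in degree one. Let $B$ be the exterior algebra on $U$ and two further elements $\gamma_1,\gamma_2$ of degree one, modulo the relations
\[
\gamma_ax_i'=0\quad\text{for all }a,i,\qquad\gamma_ax_i=0\quad\text{for }a\ne a(i).
\]
The differential $\Dd x_i'=\gamma_{a(i)}x_i$, $\Dd x_i=\Dd\gamma_a=0$ preserves these relations. With $\beta_1\coloneqq\gamma_1x_1x_2$ and $\beta_2\coloneqq\gamma_2x_3x_4$, we have
\[
B=\Lambda U\oplus\Span_\K\{\gamma_1,\ \gamma_2,\ \gamma_1\gamma_2,\ \gamma_{a(i)}x_i,\ \beta_1,\ \beta_2\}.
\]
The image of $\Dd$ lies in the second summand, which vanishes in degrees $\ge4$. Put
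\[
\pi_1\coloneqq x_1x_2,\qquad\pi_2\coloneqq x_3x_4,\qquad\pi_3\coloneqq x_1'x_2',\qquad\pi_4\coloneqq x_3'x_4'.
\]
Define $\Or$ on $B^4=\Lambda^4U$ by $\Or(\pi_i\pi_j)=1$ for $i\ne j$ and by $\Or=0$ on all other monomials. Then $\Or\circ\Dd=0$, and the dg-ideals
\[
I\coloneqq\Lambda^{\ge2}U\oplus\Span_\K\{\beta_1,\beta_2\},\qquad J\coloneqq\Lambda^{\ge3}U
\]
form an admissible pair for $n=4$. We set $A_4\coloneqq\DD(B,I,J)$ and mark it by $\gamma_1,\gamma_2$.
\end{example}

\begin{lemma}\label{Lem:Four}
The algebra $A_4$ is an oriented PDGA, and $\Hh_u(A_4)$ is concentrated in degrees $1,2,3$. Moreover, the following holds:
\begin{enumerate}[label=(\alph*)]
\item The Gram determinant of the middle form of $A_4$ has odd valuation along the irreducible polynomial
\[
p_2(u)\coloneqq(u_1^2-4)(u_2^2-4)-4.
\]
\item The classes $x_i(u)\coloneqq x_i-u_{a(i)}x_i'$ form a separated basis of $\Hh^1_u(A_4)$.
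\item Over $\F=\K(u,t^{(1)},\dotsc,t^{(4)})$, the space $\Hh^2_u(A_4)$ has a basis that consists of products $x_i(t^{(r)})\,x_j(u-t^{(r)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $I/J=\Lambda^2U\oplus\Span_\K\{\beta_1,\beta_2\}$. Put
\[
\sigma_1^\pm\coloneqq x_1'x_2\pm x_1x_2',\qquad\sigma_2^\pm\coloneqq x_3'x_4\pm x_3x_4'.
\]
Let $P\subset\Lambda^2U$ be spanned by the $20$ monomials that occur neither among the $\pi_i$ nor in the $\sigma_a^\pm$. The pairing matches these monomials in twos, with values $\pm1$, so it is perfect on $P$. The space $P$, the span of the $\pi_i$, and the four lines $\K\sigma_a^\pm$ are mutually orthogonal, and $\la\sigma_a^\pm,\sigma_a^\pm\ra=\mp2$. The twisted differential is
\[
\Dd_u\pi_a=u_a\beta_a,\qquad\Dd_u\sigma_a^+=2\beta_a\qquad(a=1,2),
\]
and it vanishes on $P$, $\sigma_a^-$, $\pi_3$, and $\pi_4$. Hence $\Hh_u(I/J)$ is the $26$-dimensional space $Z_u$ of cocycles in $\Lambda^2U\otimes\F$. It is the orthogonal sum of $P$, the lines through $\sigma_1^-$ and $\sigma_2^-$, and the span of
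\[
\pi_1-\tfrac12u_1\sigma_1^+,\qquad\pi_2-\tfrac12u_2\sigma_2^+,\qquad\pi_3,\qquad\pi_4.
\]
On these four vectors, the form $\Or(a\bar b)$ has the Gram determinant
\begin{equation}\label{Eq:GramFour}
\det\begin{pmatrix}u_1^2/2&1&1&1\\1&u_2^2/2&1&1\\1&1&0&1\\1&1&1&0\end{pmatrix}=-\tfrac14p_2(u).
\end{equation}
The same computation applies at $u=0$. Since $p_2(0)=12\ne0$, the pairing on $\Hh(I/J)$ is perfect, and $A_4$ is an oriented PDGA by Lemma~\ref{Lem:Gluing}.

The quotient $B/I$ has the basis $1$; $\gamma_a,x_i,x_i'$; $\gamma_1\gamma_2,\gamma_{a(i)}x_i$ in degrees $0$, $1$, and $2$. As in Example~\ref{Ex:Surface}, $\Hh_u(B/I)$ is concentrated in degree $1$ and has the basis $x_i(u)$. So $\Hh_u(N)$ is concentrated in degree $3$. It follows that $\Hh_u(A_4)$ lives in degrees $1,2,3$, that the cocycles $x_i(u)$ form a basis of $\Hh^1_u(A_4)$, and that $\dim\Hh^2_u(A_4)\le26$. The elements of $Z_u$ are cocycles in $B\otimes\F$, and the form on $Z_u$ is nondegenerate. Therefore $\Hh^2_u(A_4)\simeq Z_u$.

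Claim (a) now follows from \eqref{Eq:GramFour}. The polynomial $p_2=(u_1^2-4)u_2^2-4(u_1^2-3)$ is irreducible, because its coefficients in $\K[u_1]$ are coprime and their quotient is not a square in $\K(u_1)$.

For (b), let $i^*\ne i$ be the other index with $a(i^*)=a(i)$. The element $x_{i^*}x_{i^*}'$ is closed, and the only monomial of $\Lambda^2U$ that pairs nontrivially with it is $x_ix_i'$. This monomial occurs in $x_j(t)x_k(-t)$ exactly when $i=j=k$, and then its coefficient is $2t_{a(i)}$. So the forms $\lambda_i\coloneqq\Or_*(x_{i^*}x_{i^*}'\,\cdot)$ separate the basis.

For (c), expand the cocycles $x_i(t)x_j(u-t)\in Z_u$ with $i\le j$ as polynomials in $t$. There are three cases:
\begin{itemize}
\item For $i=j$ we get $(2t_{a(i)}-u_{a(i)})x_ix_i'$, whose coefficients span a line.
\item For $(i,j)=(1,2)$ we get
\[
(\pi_1-u_1x_1x_2')-t_1\sigma_1^-+t_1(u_1-t_1)\pi_3.
\]
The coefficients of $1,t_1,t_1^2$ are linearly independent. The case $(3,4)$ is analogous.
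\item For $i\le2<j$ we get $(x_i-t_1x_i')(x_j-(u_2-t_2)x_j')$. The coefficients of $1,t_1,t_2,t_1t_2$ are linearly independent.
\end{itemize}
Different pairs $(i,j)$ involve different monomials of $\Lambda^2U$. So the coefficients span a space of dimension $4+2\cdot3+4\cdot4=26$, which must be $Z_u$. In each case, the values at the four generic points $t^{(1)},\dotsc,t^{(4)}$ span the same space over $\F$ as the coefficients. We select a basis among these values.
\end{proof}

\begin{proposition}\label{Prop:ZeroModFour}
Let $n=2m$ with $m\ge2$ even. There is a finite-dimensional connected oriented PDGA $A$ of degree $n$ that is not joined to any dPD algebra by a zig-zag of CDGA quasi-isomorphisms.
\end{proposition}

\begin{proof}
For $m=2$, put $A\coloneqq A_4$ and $z\coloneqq1$. For $m\ge4$, put $A\coloneqq A_4\otimes\K[z]/(z^3)$ with $\deg z=m-2$, and let the orientation of $z^2a$ be that of $a\in A_4$. Since $\Hh_u(A_4)$ lives in degrees $1,2,3$, we have in both cases
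\[
\Hh^1_u(A)=\Hh^1_u(A_4),\qquad\Hh^m_u(A)=z\,\Hh^2_u(A_4).
\]
The basis $x_i(u)$ is still separated, and the middle form of $A$ is that of $A_4$. By Lemma~\ref{Lem:Four}, the space $\Hh^m_u(A)$ has a basis of classes $z\,x_i(t^{(r)})\,x_j(u-t^{(r)})$, indexed by a set $S$ of triples $(i,j,r)$. Its Gram determinant $g\in\F$ has odd valuation along $p_2(u)$.

Suppose that $A$ is joined to a dPD algebra $W$, and let $\xi_i$, $f_i$, $\nu_i$ be given by Lemma~\ref{Lem:Lines}. For $(i,j,r)\in S$, the classes
\[
\Phi_0(z)\,\xi_i(t^{(r)})\,\xi_j(u-t^{(r)})=f_i(t^{(r)})\,f_j(u-t^{(r)})\,\Phi_u\bigl(z\,x_i(t^{(r)})\,x_j(u-t^{(r)})\bigr)
\]
are defined over $\F$ and form a basis of $\Hh^m_u(W)$. Their Gram determinant is
\[
g\cdot\prod_{(i,j,r)\in S}\nu_i(t^{(r)})\,\nu_j(u-t^{(r)}).
\]
Each $\nu_i$ is a rational function. Every irreducible factor of the numerator or denominator of $\nu_i(t^{(r)})$ or $\nu_j(u-t^{(r)})$ involves the variables $t^{(r)}$, so it is not a multiple of $p_2(u)$. The Gram determinant therefore has odd valuation along $p_2(u)$. This contradicts Lemma~\ref{Lem:Parity}.
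\end{proof}

Propositions~\ref{Prop:TwoModFour} and~\ref{Prop:ZeroModFour} cover all even $n\ge4$. Together with Proposition~\ref{Prop:Existence}\,(a) and~(b), they prove Theorem~\ref{Thm:NoModel}.

\begin{remark}
By Lemma~\ref{Lem:Known}\,(b), no oriented PDGA of finite type that is weakly homotopy equivalent to one of these algebras $A$ is of Hodge type. Hence the middle-degree assumption in \cite[Theorem~1.2]{H1} cannot be removed over any field of characteristic zero, even if one may first replace the given algebra by another model.
\end{remark}

\begin{thebibliography}{99}

\bibitem{DP}
A.~Dimca and \c{S}.~Papadima, \emph{Non-abelian cohomology jump loci from an analytic viewpoint}, Commun. Contemp. Math. \textbf{16} (2014), 1350025.

\bibitem{FKLS}
D.~Fiorenza, K.~Kawai, H.~V.~L\^e, and L.~Schwachh\"ofer, \emph{Almost formality of manifolds of low dimension}, arXiv:1902.08406.

\bibitem{H1}
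P.~H\'ajek, \emph{Hodge decompositions and differential Poincar\'e duality models}, arXiv:2004.07362.

\bibitem{H2}
P.~H\'ajek, \emph{Uniqueness of differential Poincar\'e duality models}, arXiv:2609.14221.

\bibitem{LS}
P.~Lambrechts and D.~Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008); arXiv:math/0701309.

\bibitem{LV}
J.-L.~Loday and B.~Vallette, \emph{Algebraic Operads}, Grundlehren Math. Wiss. \textbf{346}, Springer, 2012.

\bibitem{Massuyeau}
G.~Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France \textbf{140} (2012), 101--161.

\bibitem{MSZ}
A.~Milivojevi\'c, J.~Stelzig, and L.~Zoller, \emph{Poincar\'e dualization and Massey products}, arXiv:2203.15098.

\bibitem{Milnor}
J.~Milnor, \emph{Infinite cyclic coverings}, Conference on the Topology of Manifolds (Michigan State Univ., 1967), Prindle, Weber \& Schmidt, 1968, 115--133.

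\bibitem{PS}
\c{S}.~Papadima and A.~I.~Suciu, \emph{The topology of compact Lie group actions through the lens of finite models}, arXiv:1511.08948.

\bibitem{Sullivan}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
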